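\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\hypersetup{linkcolor=black,citecolor=blue,urlcolor=black}

\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GMA}[1]{\mathsf{B}_{#1}}
\newcommand{\term}[1]{\textbf{\textsf{#1}}}
\newcommand{\Implies}{\Rightarrow}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Open Problem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
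\numberwithin{equation}{section}

\title[Koszul graded M\"obius algebras of graphs]{Koszul Graded M\"obius Algebras of Graphs: \\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
LaClair, Mastroeni, McCullough, and Peeva proved that the graded M\"obius algebra of a graph is Koszul exactly when the graph is strongly chordal, and that this is further equivalent to the existence of a quadratic Gr\"obner basis and of a certain ordering of the edges. We give a short, elementary proof of their theorem. The edge ordering is read off from chains of vertex sets, and the obstruction to the Koszul property is one explicit cycle in the bar complex. Over every field, this cycle gives a nonlinear syzygy in the degree predicted by their computations.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\kk$ be any field. A standard graded $\kk$-algebra $A$ is \term{Koszul} if $\Tor_i^A(\kk,\kk)_j = 0$ whenever $i \neq j$. The notion goes back to Priddy \cite{Priddy}; accounts of the theory can be found in \cite{CDR} and \cite{PP}.

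The algebras considered here come from matroids. For a simple matroid $M$, the \term{graded M\"obius algebra} $\GMA{M}$ has one $\kk$-basis element $y_F$, of degree $\rk F$, for each flat $F$, and
\[
y_Fy_{F'} = \begin{cases} y_{F \vee F'} & \text{if } \rk(F \vee F') = \rk F + \rk F', \\ 0 & \text{otherwise.} \end{cases}
\]
Maeno and Numata \cite{MN} found a universal Gr\"obner basis for its defining ideal, and Braden, Huh, Matherne, Proudfoot, and Wang \cite{BHMPW} used the algebra to settle the Top-Heavy Conjecture. For the cycle matroid $M(G)$ of a graph we abbreviate $\GMA{M(G)}$ to $\GMA{G}$. Our aim is a simpler proof of the following theorem of LaClair, Mastroeni, McCullough, and Peeva, whose terms are recalled in Sections~\ref{background} and~\ref{GB}.

\begin{mainthm}[{\cite[Theorem A]{LMMP}}] \label{main}
For every finite simple graph $G$, these four conditions are equivalent:
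\begin{enumerate}[label = \textnormal{(\alph*)}]
\item The matroid $M(G)$ is strongly T-chordal.
\item The defining ideal of $\GMA{G}$ has a Gr\"obner basis of quadrics.
\item The algebra $\GMA{G}$ is Koszul.
\item The graph $G$ is strongly chordal.
\end{enumerate}
\end{mainthm}

The only earlier proof that we know of is the one in \cite{LMMP}, and it has two substantial parts. For (d) $\Implies$ (a), it uses the theorem of Tran and Tsujie \cite{TT} that strongly chordal graphs have MAT-labelings, several further results of \cite{TT} on restricting and gluing such labelings, and an algebraic reduction to 4-cycles. For (c) $\Implies$ (d), it shows that the algebra of the $n$-trampoline is not Koszul by induction on $n$. That argument combines a study of colon ideals and contractions, Poincar\'e series formulas for retracts, large homomorphisms, and idealizations, a separate calculation for $n = 3$, and the implication (d) $\Implies$ (c).

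We replace both parts by direct arguments. For (d) $\Implies$ (a), we enlarge the family of closed neighborhoods to a maximal family of the same kind and read the edge order off its chains (Theorem~\ref{order}). For (c) $\Implies$ (d), we write down a cycle in the bar complex and a cocycle that takes the value $1$ on it. The implication (a) $\Implies$ (b) is reproved in Proposition~\ref{quadratic:GB}, and (b) $\Implies$ (c) is standard. Apart from textbook facts, the only result we quote is Farber's forbidden subgraph theorem, which is also used in \cite{LMMP}. No result of \cite{LMMP} or \cite{TT} is assumed.

The method also locates a nonlinear syzygy. For the trampoline itself and $n \leq 6$, this syzygy was found by computer in \cite[Section 6]{LMMP}.

\begin{mainthm} \label{syzygy}
If $G$ has an induced $n$-trampoline, where $n \geq 3$, then $\Tor^{\GMA{G}}_{n+1}(\kk,\kk)_{2n-1} \neq 0$.
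\end{mainthm}

Section~\ref{background} fixes notation, and Section~\ref{GB} treats the defining ideal. The edge order is built in Section~\ref{nested}. Section~\ref{trampolines} proves Theorem~\ref{syzygy} and completes the proof of Theorem~\ref{main}. Section~\ref{problem} records what remains open about trampolines.

\section{Background} \label{background}

\noindent
We collect here the definitions and the known results that the proof relies on.

\subsection{Graphs and Their Matroids}

Throughout, $G$ is a finite simple graph with vertex set $V$ and edge set $E$. In the \term{cycle matroid} $M(G)$ on $E$, the independent sets are the forests and the circuits are the cycles. The \term{rank} $\rk X$ of $X \subseteq E$ is the size of a largest forest in $X$. The \term{closure} $\cl(X)$ consists of the edges whose ends are joined by a path in $X$. A \term{flat} is a set equal to its closure, and $F \vee F' = \cl(F \cup F')$. If $X$ is a forest and $e \in \cl(X) \setminus X$, then $X \cup e$ contains a unique cycle, and that cycle contains $e$. See \cite{Oxley} for details.

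Write $N[v]$ for the set consisting of a vertex $v$ and its neighbors. When $V = \{1, \dots, m\}$, the \term{tails} of a set $A \subseteq V$ are the sets $A_{\geq t} = \{a \in A \mid a \geq t\}$ for integers $t$. The graph $G$ is \term{strongly chordal} if its vertices can be numbered so that
\begin{equation} \label{SEO}
N[k]_{\geq i} \subseteq N[l]_{\geq i} \qquad \text{whenever } k, l \in N[i] \text{ and } k < l.
\end{equation}
This is the usual definition of a strong elimination order, restated with tails. The case $k = i$ shows that any two neighbors of $i$ that are larger than $i$ are adjacent.

A graph is \term{chordal} if it has no induced cycle of length four or more. For $n \geq 3$, the \term{$n$-trampoline} is obtained from the complete graph on $v_1, \dots, v_n$ by adding vertices $w_1, \dots, w_n$ and joining $w_i$ to $v_i$ and $v_{i+1}$ only, where $v_{n+1} = v_1$.

\begin{thm}[Farber {\cite[4.1]{Farber}}] \label{Farber}
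A graph is strongly chordal if and only if it is chordal and none of its induced subgraphs is a trampoline.
\end{thm}

\subsection{Koszul Algebras and the Bar Complex}

Let $A = S/Q$, where $S$ is a standard graded polynomial ring and $Q$ is a proper homogeneous ideal containing no nonzero linear form. If $Q$ has a Gr\"obner basis of quadrics, then $A$ is Koszul; if $A$ is Koszul, then $Q$ is generated by quadrics \cite{CDR}.

Let $\m$ be the homogeneous maximal ideal of $A$. The \term{bar complex} has the $\kk$-tensor power $\m^{\otimes i}$ in homological degree $i$, and its differential is
\[
\partial[a_0|a_1|\cdots|a_p] = \sum_{j=1}^{p} (-1)^j\,[a_0|\cdots|a_{j-1}a_j|\cdots|a_p].
\]
Thus the $j$th term is obtained by erasing the $j$th bar. The homology of this complex is $\Tor^A(\kk,\kk)$, where the internal degree of a tensor is the sum of the degrees of its factors \cite[Chapter 1]{PP}.

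\section{Quadratic Relations and Gr\"obner Bases} \label{GB}

\noindent
Put $S = \kk[x_e \mid e \in E]$, and $x_X = \prod_{e \in X} x_e$ for $X \subseteq E$. The \term{defining ideal} $Q$ of $\GMA{G}$ is the kernel of the surjection $S \to \GMA{G}$ sending $x_e$ to $y_e = y_{\{e\}}$. If $X$ is a forest, then $x_X$ maps to $y_{\cl(X)}$. All other monomials map to zero.

\begin{defn}[{\cite[Section 3]{LMMP}}]
Fix a total order $\prec$ on $E$. A set $X \subseteq E$ has a \term{MAT-triple} if some triangle $\{e,f,g\}$ satisfies $e, f \in X$ and $g \succ \min(e,f)$. The matroid $M(G)$ is \term{strongly T-chordal} if $\prec$ can be chosen so that $C \setminus e$ has a MAT-triple whenever $C$ is a cycle of length at least four and $e \in C$ is not $\min C$.
\end{defn}

The two statements below are contained in \cite[Section 3]{LMMP}, where they are derived from a presentation of $\GMA{M}$. They can be checked without one. The first comes down to the familiar uniqueness of the greedy basis of a matroid.

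\begin{prop} \label{quadratic:GB}
If $M(G)$ is strongly T-chordal, then $Q$ has a Gr\"obner basis of quadrics.
\end{prop}

\begin{proof}
Choose a monomial order with $x_e > x_g$ whenever $e \prec g$. The ideal $Q$ contains the squares $x_e^2$ and, for each triangle $\{e,f,g\}$ with $e \prec g$, the binomial $x_ex_f - x_gx_f$ with leading term $x_ex_f$. The monomials divisible by none of these leading terms are the $x_X$ for which $X$ has no MAT-triple. It suffices to show that their images in $\GMA{G}$ are linearly independent, since then every element of $Q$ has remainder zero on division by our quadrics.

Let $X$ have no MAT-triple. If $C$ is a cycle, $e \in C$, and $C \setminus e \subseteq X$, then $e = \min C$. This holds for triangles by the definition of a MAT-triple, and for longer cycles by hypothesis. In particular $X$ contains no cycle, so $x_X$ maps to $y_{\cl(X)}$.

Suppose that $X' \neq X$ is another such set with the same closure. Let $e$ be the largest edge lying in just one of the two, say $e \in X' \setminus X$, and let $C$ be the cycle in $X \cup e$. Then $e = \min C$, so the other edges of $C$ lie in $X'$ by the choice of $e$. Hence $C \subseteq X'$, which is impossible. The monomials in question therefore map to distinct basis elements.
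\end{proof}

\begin{prop} \label{chordal}
If $Q$ is generated by quadrics, then $G$ is chordal.
\end{prop}

\begin{proof}
Suppose that $C$ is an induced cycle of length at least four. Any two edges $e \neq f$ of $C$ form a flat, and $x_ex_f$ is the only monomial mapping to $y_{\{e,f\}}$. So $x_ex_f$ occurs in no quadric of $Q$. It follows that $x_{C \setminus e}$ occurs in no element of the ideal generated by these quadrics. But $x_{C \setminus e} - x_{C \setminus f} \in Q$.
\end{proof}

\section{Strongly Chordal Graphs and Nested Families} \label{nested}

\noindent
In this section $V = \{1, \dots, m\}$. We construct the edge order required for (d) $\Implies$ (a).

\subsection{Nested Families}

\begin{defn}
A family $\F$ of subsets of $V$ is \term{nested} if, for each $x \in V$, the collection
\[ \F_x = \{A_{\geq x} \mid x \in A \in \F\} \]
is a chain under inclusion. It is \term{maximal} if no larger family of subsets of $V$ is nested.
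\end{defn}

Nested families are totally balanced hypergraphs with a fixed elimination order on their vertices \cite{AF}. Maximal totally balanced hypergraphs were studied by Anstee \cite{Anstee} and Lehel \cite{Lehel}, and the lemma below is a fixed-order version of a property familiar from that theory. See \cite{TTT} for the relation between extremal matrices and MAT-labelings of complete graphs.

Let $\F$ be a maximal nested family. Adding a tail of a member changes none of the chains, so $\F$ contains all tails of its members. Hence $\F_x$ is the set of members of $\F$ with least element $x$. Maximality also gives $\{x\} \in \F_x$.

\begin{lemma} \label{one:step}
Let $A \subsetneq B$ belong to a maximal nested family $\F$. If no member of $\F$ lies strictly between them, then $|B \setminus A| = 1$.
\end{lemma}

\begin{proof}
Take a counterexample with $|B|$ as small as possible, and let $x = \min B$. If $x \notin A$, the tail $B \setminus x$ lies strictly between $A$ and $B$. So $x \in A$, and $A, B \in \F_x$. By the choice of $B$, some $C \in \F$ lies strictly between the tails $A \setminus x$ and $B \setminus x$.

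Each member of the chain $\F_x$ is contained in $A$ or contains $B$, and so is comparable with $C \cup x$. All other tails of $C \cup x$ are tails of $C$. Thus adding $C \cup x$ keeps the family nested, and maximality gives $C \cup x \in \F$. This set lies strictly between $A$ and $B$, a contradiction.
\end{proof}

\subsection{The Edge Order}

Let $G$ be strongly chordal, numbered as in \eqref{SEO}. By \eqref{SEO}, the sets $N[v]$ form a nested family. Enlarge it to a maximal nested family $\F$.

For an edge $e = xv$ with $x < v$, let $H(e)$ be the smallest member of the chain $\F_x$ that contains $v$. There is such a member, since $N[x]_{\geq x} \in \F_x$. Clearly
\begin{equation} \label{hull}
H(e) \subseteq D \qquad \text{for every } D \in \F \text{ containing both ends of } e.
\end{equation}
The chain $\F_x$ starts at $\{x\}$ and, by Lemma~\ref{one:step}, gains one vertex at a time. Order the edges first by their smaller endpoints, in increasing order. Among the edges $xv$ with the same smaller endpoint $x$, use the reverse of the order in which the vertices $v$ enter $\F_x$. This defines a total order $\prec$ on $E$ such that, for distinct neighbors $v, w > x$ of $x$,
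\begin{equation} \label{compare}
xv \prec xw \quad \Longleftrightarrow \quad w \in H(xv).
\end{equation}

\begin{thm} \label{order}
If $G$ is strongly chordal, then $M(G)$ is strongly T-chordal with respect to $\prec$.
\end{thm}

\begin{proof}
We prove the following statement by induction on $k \geq 1$. Applied to the paths $C \setminus e$, it gives the theorem.
\begin{quote}
\emph{Let $P = v_0v_1\cdots v_k$ be a path with no MAT-triple whose ends are joined by an edge $e$. Then $H(e)$ contains every vertex of $P$, and $e \preceq f$ for every edge $f$ of $P$.}
\end{quote}
For $k = 1$ there is nothing to prove. Let $k \geq 2$, and let $x$ be the least vertex of $P$. If $x$ were an interior vertex $v_i$, then $v_{i-1}v_{i+1}$ would be an edge, and it would come after $xv_{i-1}$ and $xv_{i+1}$ in our order. That would be a MAT-triple. So, reversing $P$ if necessary, we have $x = v_0$.

Now $v_1$ and $v_k$ are larger neighbors of $x$, so they are adjacent. By \eqref{hull} and the induction hypothesis for $v_1 \cdots v_k$,
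\begin{equation} \label{convex}
\text{a member of $\F$ that contains $v_1$ and $v_k$ contains all of $v_1, \dots, v_k$.}
\end{equation}

Suppose that $xv_1 \prec xv_k$. Then $v_k \in H(xv_1)$ by \eqref{compare}, and so $v_2 \in H(xv_1)$ by \eqref{convex}. Since $H(xv_1) \subseteq N[x]$, the pair $xv_2$ is an edge, and $xv_2 \succ xv_1$ by \eqref{compare}. The triangle $\{xv_1, v_1v_2, xv_2\}$ is then a MAT-triple of $P$, a contradiction.

Therefore $e = xv_k \prec xv_1$. By \eqref{compare} we get $v_1 \in H(e)$, and \eqref{convex} puts every vertex of $P$ in $H(e)$. The edges of $P$ other than $xv_1$ have both ends larger than $x$, so they too come after $e$.
\end{proof}

\begin{example}
Let $G$ have edges $12, 13, 23, 24, 34$. The intervals of $\{1,2,3,4\}$, including the empty one, form a maximal nested family containing every $N[v]$. The resulting order is $13 \prec 12 \prec 24 \prec 23 \prec 34$. The lexicographic order would not do: under it, deleting $13$ from the 4-cycle leaves a path with no MAT-triple.
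\end{example}

\section{Graded M\"obius Algebras of Trampolines} \label{trampolines}

\noindent
We now prove Theorem~\ref{syzygy} and deduce Theorem~\ref{main}. Suppose that $G$ has an induced $n$-trampoline, with vertices named as in Section~\ref{background}. Its edge set $T$ is a flat of rank $2n-1$, and the set $K$ of all edges $v_iv_j$ is a flat of rank $n-1$. The remaining edges of $T$,
\[ b_i = w_iv_i \quad \text{and} \quad c_i = w_iv_{i+1} \qquad (1 \leq i \leq n), \]
form a cycle $Z$ of length $2n$.

The bar complex of $\GMA{G}$ has a basis of \term{words} $[y_{F_0}|\cdots|y_{F_p}]$, where the $F_j$ are nonempty flats. Call a word a \term{factorization} if $y_{F_0}\cdots y_{F_p} = y_T$. (These are the ordered direct sum decompositions of $T$; such decompositions are studied in \cite{PW}.) The $j$th bar of a factorization determines two flats
\[ L = F_0 \vee \cdots \vee F_{j-1} \qquad \text{and} \qquad R = F_j \vee \cdots \vee F_p, \]
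whose ranks are positive and add up to $2n-1$. Define the \term{label} of this bar to be the least $i$ with $b_i \notin L \cup R$, or $0$ if there is no such $i$. Erasing a bar of a factorization gives another factorization, and the other bars keep their labels.

\begin{lemma} \label{labels}
If the labels $1, \dots, n$ all occur in a factorization, then the label $0$ does not.
\end{lemma}

\begin{proof}
Because the label $i$ occurs, $b_i$ lies in none of the flats $F_0, \dots, F_p$. Suppose that the $j$th bar has label $0$, so that every $b_i$ lies in $L$ or in $R$. If $b_i \in L$, then $b_i$ lies on a cycle whose other edges belong to $F_0 \cup \cdots \cup F_{j-1} \subseteq T$. The only edges of $T$ at $w_i$ are $b_i$ and $c_i$, so $c_i \in L$. Likewise $b_i \in R$ implies $c_i \in R$. Hence $Z \subseteq L \cup R$.

Neither $L$ nor $R$ contains $Z$, because $\rk Z = 2n-1$. So $Z \cap L$ and $Z \cap R$ are forests, and
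\[ 2n \leq |Z \cap L| + |Z \cap R| \leq \rk L + \rk R = 2n-1, \]
which is absurd.
\end{proof}

The cycle in the next proof comes from the classical antisymmetrization map from a Koszul complex to the bar complex. The cocycle is the signed count of fully labeled faces used in proofs of Sperner's lemma \cite{Sperner}.

\begin{proof}[Proof of Theorem~\ref{syzygy}]
\textsc{The cycle.} Put $\ell_i = y_{c_i} - y_{b_i}$. Then $\ell_iy_K = 0$, since $y_{b_i}y_K$ and $y_{c_i}y_K$ both equal $y_{K \cup \{b_i,c_i\}}$. Consider
\[ z = \sum_{\sigma \in \mathfrak{S}_n} \sgn(\sigma)\,[\ell_{\sigma(1)}|\cdots|\ell_{\sigma(n)}|y_K], \]
which has homological degree $n+1$ and internal degree $2n-1$. Erasing the last bar gives zero. For $j < n$, the terms obtained by erasing the $j$th bar cancel in pairs, because the $\ell_i$ commute. Thus $\partial z = 0$.

\smallskip
\textsc{The cocycle.} Define a linear functional $\phi$ on $\m^{\otimes(n+1)}$ as follows. On a factorization whose $n$ labels, read from left to right, are a permutation of $1, \dots, n$, its value is the sign of that permutation. On every other word its value is zero.

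We claim that $\phi(\partial u) = 0$ for each word $u$ with $n+1$ bars. We may assume that $\phi$ is nonzero on some term of $\partial u$. Then $u$ is a factorization in which the labels $1, \dots, n$ all occur. By Lemma~\ref{labels}, one of these labels occurs twice, say at the bars $j < k$, and the others occur once. So only the $j$th and $k$th terms of $\partial u$ contribute. Their label sequences differ by $k-j-1$ adjacent transpositions, whence
\[ \phi(\partial u) = \pm\big((-1)^j + (-1)^k(-1)^{k-j-1}\big) = 0. \]

\smallskip
\textsc{The pairing.} Expand $z$ in words. A factorization that has $y_{b_i}$ as a factor has no bar labeled $i$. So only the factorizations $[y_{c_{\sigma(1)}}|\cdots|y_{c_{\sigma(n)}}|y_K]$ can contribute to $\phi(z)$. The edges $c_i$ are pairwise disjoint, so at the $j$th bar of such a word we have
\[ L = \{c_{\sigma(1)}, \dots, c_{\sigma(j)}\} \qquad \text{and} \qquad R = K \cup \{b_{\sigma(i)}, c_{\sigma(i)} \mid i > j\}. \]
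The label of this bar is therefore $\min\{\sigma(1), \dots, \sigma(j)\}$. These $n$ labels are distinct only for the decreasing permutation $\sigma$, in which case they are $\sigma(1), \dots, \sigma(n)$. Hence $\phi(z) = \sgn(\sigma)^2 = 1$. Since $\phi$ vanishes on boundaries, the class of $z$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{order} gives (d) $\Implies$ (a), Proposition~\ref{quadratic:GB} gives (a) $\Implies$ (b), and (b) $\Implies$ (c) was recalled in Section~\ref{background}. Assume (c). Then $Q$ is generated by quadrics, so $G$ is chordal by Proposition~\ref{chordal}. Since $2n-1 > n+1$ for $n \geq 3$, Theorem~\ref{syzygy} shows that $G$ has no induced trampoline. Now (d) follows from Theorem~\ref{Farber}.
\end{proof}

\section{The First Nonlinear Syzygy} \label{problem}

\noindent
Let $R_n$ be the graded M\"obius algebra of the $n$-trampoline. It is asked in \cite[Section 6]{LMMP} whether the resolution of $\kk$ over $R_n$ is linear for exactly $n$ steps and then acquires a single nonlinear syzygy, of degree $2n-1$. Theorem~\ref{syzygy} produces a syzygy in that position for all $n \geq 3$ and all fields, so the resolution is linear for at most $n$ steps. The rest of their question is not addressed by our argument.

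\begin{prob}[cf.\ {\cite[Section 6]{LMMP}}]
Does the class of $z$ span $\bigoplus_{i \leq n+1} \bigoplus_{j > i} \Tor_i^{R_n}(\kk,\kk)_j$?
\end{prob}

\end{document}
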